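\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Long-lived quasinormal modes for Kerr--AdS black holes]
{An elementary construction of long-lived quasinormal modes for Kerr--AdS black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of Gannot's theorem that the Klein--Gordon equation on a Kerr--AdS black hole, with Dirichlet conditions at infinity, has quasinormal frequencies exponentially close to the real axis. After separation of variables these frequencies are zeros of a Wronskian. The phase of the Wronskian is shown to have an exponentially large negative derivative at one real frequency, and a lemma of Landau then forces a zero just below that frequency.
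\end{abstract}

\maketitle

\section{Introduction}

On a Kerr--AdS black hole, a wave of high frequency can be confined between the conformal boundary and a potential barrier, so that it reaches the horizon only by tunnelling. One therefore expects quasinormal modes (QNMs) whose quasinormal frequencies (QNFs) lie exponentially close to the real axis.

For Schwarzschild--AdS such frequencies were predicted in \cite{FL,DHMS} and constructed by Gannot \cite{G14}. In the rotating case, Holzegel--Smulevici \cite{HS} found real frequencies at which the Klein--Gordon equation can be solved up to an exponentially small error. From these quasimodes Gannot \cite{G17} deduced the following theorem. Here it is proved directly, using only ordinary differential equations and elementary function theory.

\begin{theo}[Gannot] \label{theo:main}
Let $\Lambda<0$, $M>0$ and $a^2<3/|\Lambda|$ be the parameters of a Kerr--AdS metric $g$ with nondegenerate event horizon $\{r=r_+\}$, and let $\nu>0$. Write $t^\star$ for the Kerr-star time, and put $X_\delta=(r_+-\delta,\infty)\times\mathbb S^2$ with $\delta>0$ small. There are constants $L,C,D>0$ such that for every integer $\ell\geq L$ one can find $\lambda_\ell\in\mathbb C$ and $u_\ell\in C^\infty(X_\delta)$ for which the following hold.
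\begin{enumerate} \itemsep4pt
\item \label{it:kg} $\big(\Box_g+\frac{|\Lambda|}{3}(\nu^2-9/4)\big)\big(e^{-i\lambda_\ell t^\star}u_\ell\big)=0$.
\item \label{it:width} $\ell/C<\Re\lambda_\ell<C\ell$ and $0<-\Im\lambda_\ell<e^{-\ell/D}$.
\item \label{it:smooth} $u_\ell$ extends smoothly to $r=r_+-\delta$ and does not vanish identically on $\{r>r_+\}$.
\item \label{it:dir} $r^{3/2-\nu}u_\ell\to0$ as $r\to\infty$, and $\int_{X_\delta}|u_\ell|^2\,r^{-1}\,dS_t<\infty$ for the measure $dS_t$ that $g$ induces on $X_\delta$.
\item \label{it:axi} $u_\ell$ is independent of the azimuthal angle.
\end{enumerate}
\end{theo}

Nondegeneracy of the horizon is a standing assumption in \cite[Section 2.1]{G17} as well. The proof given there applies the method of Tang--Zworski \cite{TZ} and Stefanov \cite{St} to the quasimodes of \cite{HS}. It needs a meromorphic resolvent \cite{G18}, which rests on Vasy's microlocal analysis at the horizon \cite{Va} and on an elliptic theory of Bessel operators at infinity. That resolvent is bounded by means of a parametrix and Fredholm determinants. Separate energy and unique continuation arguments then exclude QNFs from the closed upper half-plane. Tang--Tao \cite{TT} have recently followed the same route from quasimodes to QNFs for binary black holes.

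None of these results is used below. The QNFs are sought as zeros of the Wronskian $W$ of two radial solutions, one regular at the horizon and one decaying at infinity. There is a real frequency at which the second solution vanishes at the inner edge of the barrier. It must then grow exponentially through the barrier, and a Wronskian identity turns this growth into an exponentially large negative value of $\Im(\dot W/W)$, where $\dot W$ is the derivative in the frequency. By Landau's lemma, this is impossible unless $W$ has a zero exponentially nearby \emph{and strictly below the real axis}. At complex frequencies only rough upper bounds are needed, and they all come from one Gronwall estimate.

The ingredients have a history. Separability is due to Carter \cite{Ca}. The restriction to axisymmetric solutions, and the Dirichlet condition imposed in the barrier, come from \cite{G14,HS}. Shlapentokh-Rothman \cite{SR} and Dold \cite{Do} constructed growing modes by perturbing real frequencies in the separated equations, and Kehle \cite{Ke} studied the separated equations on Kerr--AdS near quasimode frequencies. The link between a rapidly varying phase and a nearby resonance is the Breit--Wigner principle; see \cite{PZ} for rigorous versions and \cite{BCP} for its numerical use on AdS black holes. Landau's lemma belongs to the theory of the zeta function \cite[Section 3.9]{Ti}, and the energy in Lemma \ref{lem:gronwall} is a variant of Sonin's function.

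\begin{rem}
The method of \cite{G17} accepts any suitable family of quasimodes and tolerates stationary axisymmetric perturbations of the metric. The present proof gives all of Theorem \ref{theo:main}, but it depends on separability and does not give those extensions.
\end{rem}

\section{Proof of Theorem \ref{theo:main}}

The theorem is deduced from Propositions \ref{prop:bounds}, \ref{prop:angular}, \ref{prop:trapped} below. The first two are proved in Section \ref{sect:bounds} and the third in Section \ref{sect:trapped}. Throughout, $\ell$ is large, and $C,c$ denote positive constants which depend only on $M,a,\nu$ and may change from line to line.

\subsection{Kerr--AdS metric}

A rescaling reduces the theorem to the case $\Lambda=-3$, $|a|<1$. Put $\Xi=1-a^2$, $\mu=\nu^2-9/4$, and
\[
\Delta_r=(r^2+a^2)(1+r^2)-2Mr,\qquad \Delta_\theta=1-a^2\cos^2\theta,\qquad \varrho^2=r^2+a^2\cos^2\theta .
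\]
The horizon radius $r_+>0$ is the largest root of $\Delta_r$, and nondegeneracy means that $\Delta_r'(r_+)>0$. For $r>r_+$, in the conventions of \cite{G17},
\begin{equation} \label{eq:metric}
\varrho^2g^{-1}=-\Delta_r\partial_r^2-\Delta_\theta\partial_\theta^2-\frac{\Xi^2\big(a\sin^2\theta\,\partial_t+\partial_\phi\big)^2}{\Delta_\theta\sin^2\theta}+\frac{\Xi^2\big((r^2+a^2)\partial_t+a\partial_\phi\big)^2}{\Delta_r},
\end{equation}
and $|\det g|^{1/2}=\Xi^{-2}\varrho^2\sin\theta$.

The Kerr-star coordinates are $t^\star=t+F_t(r)$ and $\phi^\star=\phi+F_\phi(r)$. Here $F_\phi'=\Xi a/\Delta_r$, the function $F_t'-\Xi(r^2+a^2)/\Delta_r$ is smooth across $r_+$, both $F_t$ and $F_\phi$ vanish at infinity, and the level sets of $t^\star$ are spacelike. In these coordinates the poles of \eqref{eq:metric} at $r_+$ cancel, and $g$ extends to $r\geq r_+-\delta$. Take $\delta$ so small that $\Delta_r<0$ on $[r_+-\delta,r_+)$.

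The barrier is described by the functions
\[
B(r)=(r^2+a^2)^2-\Delta_r=2Mr-\Xi(r^2+a^2),\qquad b(r)=\frac{B(r)}{r^2+a^2}.
\]
Since $B$ is a concave quadratic and $B(r_+)>0$, it has exactly one root $r_0>r_+$. This root is simple, with $B>0$ on $[r_+,r_0)$ and $B<0$ on $(r_0,\infty)$. Define $h$ on $(r_+,\infty)$ by
\[
h'=\frac{b}{\Delta_r}=\frac{r^2+a^2}{\Delta_r}-\frac1{r^2+a^2},\qquad h(r_0)=0,
\]
and let $\tilde t=t+\Xi h(r)$. Then $t^\star-\tilde t$ is a smooth function of $r\geq r_+-\delta$, and $g$ is real analytic in the coordinates $(\tilde t,r,\theta,\phi^\star)$.

\subsection{Quasinormal modes}

Let $\omega=\Xi\lambda$ and $x=\cos\theta$, and put
\[
p=(1-x^2)(1-a^2x^2),\qquad q=\frac{\Xi}{1-a^2x^2}\in[\Xi,1].
\]
Since $a^2\sin^2\theta/\Delta_\theta=1-q$, it follows from \eqref{eq:metric} that $e^{-i\lambda t}R(r)S(x)$ is annihilated by $\Box_g+\mu$ if, for some $\sigma\in\mathbb C$,
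\begin{gather}
(pS')'+(\omega^2q-\mu a^2x^2-\sigma)S=0, \label{eq:angular}\\
(\Delta_rR')'+QR=0,\qquad Q=\omega^2B/\Delta_r+\sigma-\mu r^2. \label{eq:radial}
\end{gather}

For real $\omega$, the operator $-\operatorname{div}(\Delta_\theta\nabla)+\mu a^2x^2-\omega^2q$ on the round sphere is elliptic and self-adjoint. Denote its eigenvalues on axisymmetric functions by $-\sigma_0(\omega)\leq-\sigma_1(\omega)\leq\cdots$. The eigenfunction for $-\sigma_\ell(\omega)$ solves \eqref{eq:angular} with $\sigma=\sigma_\ell(\omega)$. By the min-max principle,
\[
\Xi\,\ell(\ell+1)-|\mu|\leq-\sigma_\ell(0)\leq\ell(\ell+1)+|\mu|
\]
and
\begin{equation} \label{eq:monotone}
\Xi\leq\frac{\sigma_\ell(\omega)-\sigma_\ell(\tilde\omega)}{\omega^2-\tilde\omega^2}\leq1,\qquad \omega>\tilde\omega\geq0 .
\end{equation}
Hence $\sigma_\ell$ increases continuously from $-\ell^{5/4}$ to $\ell^{5/4}$ on an interval
\[
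J_\ell=[\omega_-,\omega_+]\subseteq[\ell/C_0,\,C_0\ell],
\]
where $C_0$ is independent of $\ell$. The parameters will range over
\[
\Omega_\ell=\big\{(\omega,\sigma)\in\mathbb C^2:\ |\omega|<2C_0\ell,\ |\Im\omega|<\varepsilon,\ |\sigma|<2\ell^{5/4}\big\},\qquad \varepsilon=\frac{\Delta_r'(r_+)}{4(r_+^2+a^2)} .
\]

Three boundary conditions must be imposed, and each concerns an equation of the form
\begin{equation} \label{eq:model}
Py''+\beta y'+Vy=0,\qquad P(0)=0,\quad P'(0)>0,\quad \Re\beta(0)>0 .
\end{equation}
Here the coefficients are analytic in a real variable $\xi$, on an interval where $P$ vanishes only at $\xi=0$. By the method of Frobenius \cite[Chapter 5]{Ol}, there is a unique analytic solution with $y(0)=1$, called the \emph{regular solution}. It is holomorphic in any parameters on which $\beta$ and $V$ depend holomorphically, and it is real when the coefficients are real. If $\beta(0)=P'(0)$, then every solution that is bounded near $0$ is a multiple of it.

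\smallskip
\noindent\emph{The pole.} From now on $S$ is the regular solution of \eqref{eq:angular}, with $\xi=1-x$. It is analytic on $(-1,1]$.

\smallskip
\noindent\emph{The horizon.} The substitution $R=e^{-i\omega h}w$ turns \eqref{eq:radial} into
\begin{equation} \label{eq:horizon}
\Delta_rw''+(\Delta_r'-2i\omega b)w'+\Big(\frac{\omega^2b}{r^2+a^2}+\sigma-\mu r^2-i\omega b'\Big)w=0 .
\end{equation}
Since $b(r_+)=r_+^2+a^2$ and $|\Im\omega|<\varepsilon$, this has the form \eqref{eq:model} with $\xi=r-r_+$. Let $w$ be the regular solution, which is analytic on $[r_+-\delta,\infty)$, and put $\psi=e^{-i\omega h}w$.

\smallskip
\noindent\emph{Infinity.} Let $z=1/r$ and $\widetilde\Delta(z)=z^4\Delta_r=(1+a^2z^2)(1+z^2)-2Mz^3$. The substitution $R=z^{3/2+\nu}f(z)$ turns \eqref{eq:radial} into
\begin{equation} \label{eq:infinity}
(z^{1+2\nu}\widetilde\Delta f')'+z^{1+2\nu}\widetilde Qf=0,\qquad \widetilde Q=\omega^2B/\Delta_r+\sigma+U(z).
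\end{equation}
Here $U=\mu z^{-2}(\widetilde\Delta-1)+(\nu+3/2)z^{-1}\widetilde\Delta'$ is a polynomial, and $B/\Delta_r=\mathcal O(z^2)$ is analytic at $z=0$. After division by $z^{2\nu}$ this has the form \eqref{eq:model}, with $\xi=z$, $P=z\widetilde\Delta$ and $\beta(0)=1+2\nu$. Let $f$ be the regular solution, and put $\chi(r)=r^{-3/2-\nu}f(1/r)$.

\smallskip
The radial solutions $\psi$ and $\chi$ will be compared just inside the barrier, at
\[
r_1=r_0+\ell^{-2/3}.
\]

\begin{prop} \label{prop:bounds}
For $(\omega,\sigma)\in\Omega_\ell$, $0\leq x\leq1$ and $0\leq z\leq1/r_0$,
\[
|S|+(1-x)^{1/2}|S'|\leq e^{C\ell^{2/3}},\qquad |\psi(r_1)|+|\psi'(r_1)|\leq e^{C\ell^{2/3}},\qquad |f|+z^{1/2}|f'|\leq e^{C\ell}.
\]
\end{prop}

\begin{prop} \label{prop:angular}
Let $\omega_0\in J_\ell$. Then $\sigma_\ell$ continues holomorphically from a real neighborhood of $\omega_0$ to a disk $\mathcal D=\{|\omega-\omega_0|<e^{-C\ell^{2/3}}\}$. For $\omega\in\mathcal D$, the pair $(\omega,\sigma_\ell(\omega))$ lies in $\Omega_\ell$ and the corresponding $S$ is analytic on $[-1,1]$.
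\end{prop}

\begin{prop} \label{prop:trapped}
There is an $\omega_0\in J_\ell$ such that $\chi(r_1)=0$ for $(\omega,\sigma)=(\omega_0,\sigma_\ell(\omega_0))$. At these parameters, $\gamma=(\Delta_r\chi')(r_1)$ and $I=\int_{r_1}^\infty\chi^2\,dr$ satisfy
\[
I\geq e^{c_0\ell}\gamma^2,\qquad I\geq e^{-C\ell},
\]
where $c_0>0$ is independent of $\ell$.
\end{prop}

Two classical facts are also needed. The first is Lagrange's identity. If $(Py')'+Vy=0$, and a dot denotes the derivative in a parameter on which $P$ does not depend, then
\begin{equation} \label{eq:lagrange}
\big(P(y'\dot y-y\dot y')\big)'=\dot Vy^2 .
\end{equation}
The second is Landau's lemma \cite[Section 3.9, Lemma $\beta$]{Ti}, in the following form.

\begin{lem} \label{lem:landau}
Let $F$ be holomorphic near the disk $|\zeta|\leq\rho$, with $F(0)\neq0$ and $|F|\leq e^N|F(0)|$ on that disk. If $F$ has no zero in $\{|\zeta|<\rho,\ \Im\zeta<0\}$, then $-\Im\big(F'(0)/F(0)\big)\leq2N/\rho$.
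\end{lem}

\begin{proof}
Assume that $\rho=1$. Write $F=F_1\prod_j(\zeta-\zeta_j)/(1-\bar\zeta_j\zeta)$, where the $\zeta_j$ are the zeros of $F$ in the open disk. By the maximum principle, $|F_1|\leq e^N|F(0)|\leq e^N|F_1(0)|$. Thus $N-\log|F_1/F_1(0)|$ is a nonnegative harmonic function in the open disk, equal to $N$ at the origin. Harnack's inequality gives $|F_1'(0)/F_1(0)|\leq2N$. Since $\Im\zeta_j\geq0$,
\[
\Im\frac{F'(0)}{F(0)}=\Im\frac{F_1'(0)}{F_1(0)}+\sum_j\big(|\zeta_j|^{-2}-1\big)\Im\zeta_j\geq-2N. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Take $\omega_0$ from Proposition \ref{prop:trapped}, and set $\sigma=\sigma_\ell(\omega)$ for $\omega\in\mathcal D$. The Wronskian
\[
W(\omega)=\Delta_r(\chi\psi'-\chi'\psi)
\]
is independent of $r$ and holomorphic in $\mathcal D$. Let a dot denote the total derivative in $\omega$ at $\omega_0$. By Proposition \ref{prop:bounds} and Cauchy's estimate,
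\begin{equation} \label{eq:upper}
\sup_{\mathcal D}|W|+|\dot W|\leq e^{C\ell},\qquad |\psi(r_1)|+|\dot\psi(r_1)|\leq e^{C\ell^{2/3}} .
\end{equation}

At $\omega_0$ the potential $Q$ is real, so $\Delta_r\Im(\bar\psi\psi')=\Delta_r\Im(\bar ww')-\omega_0b|w|^2$ is constant in $r$. Letting $r\to r_+$ gives
\[
\Delta_r\Im(\bar\psi\psi')=-k,\qquad k=(r_+^2+a^2)\,\omega_0 .
\]
Next, $\Delta_r(\chi'\dot\chi-\chi\dot\chi')=\mathcal O(r^{-1-2\nu})$ as $r\to\infty$, and $\chi(r_1)=0$. Hence \eqref{eq:lagrange} gives
\[
-\gamma\,\dot\chi(r_1)=\int_{r_1}^\infty\dot Q\chi^2\,dr .
\]
Finally, evaluating at $r_1$ shows that $W(\omega_0)=-\gamma\psi$ and $\dot W=\Delta_r(\dot\chi\psi'-\dot\chi'\psi)-\gamma\dot\psi$. Since $\gamma$, $\dot\chi$ and $\dot\chi'$ are real, these formulas combine into
\begin{equation} \label{eq:phase}
-\Im\big(\dot W\,\overline{W(\omega_0)}\big)=k\int_{r_1}^\infty\dot Q\chi^2\,dr-\gamma^2\Im(\dot\psi\bar\psi)(r_1).
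\end{equation}

The integrand is positive. Indeed, $\dot\sigma_\ell\geq2\Xi\omega_0$ by \eqref{eq:monotone}, so
\[
\dot Q=\dot\sigma_\ell+\frac{2\omega_0B}{\Delta_r}\geq2\omega_0\,\frac{\Xi r^2(r^2+a^2)+2Ma^2r}{\Delta_r}\geq\frac{2\omega_0\Xi r^2}{1+r^2}.
\]
In particular $k\dot Q\geq2$ on $[r_1,\infty)$. By \eqref{eq:upper} and Proposition \ref{prop:trapped}, the right side of \eqref{eq:phase} is at least $2I-e^{C\ell^{2/3}}\gamma^2\geq I$. It follows that
\[
|W(\omega_0)|\geq\frac{I}{|\dot W|}\geq e^{-C\ell},\qquad -\Im\frac{\dot W}{W(\omega_0)}\geq\frac{I}{\gamma^2|\psi(r_1)|^2}\geq e^{c_0\ell-C\ell^{2/3}} .
\]
Apply Lemma \ref{lem:landau} to $W(\omega_0+\zeta)$ with $\rho=e^{-c_0\ell/2}$ and $N=C\ell$. Its conclusion fails for large $\ell$, so $W$ has a zero $\omega_*$ with
\[
|\omega_*-\omega_0|<e^{-c_0\ell/2},\qquad \Im\omega_*<0 .
\]
Therefore $\lambda_\ell=\omega_*/\Xi$ satisfies \eqref{it:width}.

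At $\omega=\omega_*$, define
\[
v=e^{-i\lambda_\ell\tilde t}\,w(r)S(\cos\theta),\qquad u_\ell=e^{i\lambda_\ell t^\star}v .
\]
By Proposition \ref{prop:angular}, $S(\cos\theta)$ is analytic on $\mathbb S^2$. Thus $u_\ell$ is a smooth axisymmetric function on $[r_+-\delta,\infty)\times\mathbb S^2$. As $w(r_+)=S(1)=1$, this proves \eqref{it:smooth} and \eqref{it:axi}. For $r>r_+$ one has $v=e^{-i\lambda_\ell t}\psi S$, so $(\Box_g+\mu)v=0$ there. Both $v$ and $g$ are analytic in $(\tilde t,r,\theta,\phi^\star)$, so the equation persists across the horizon, which is \eqref{it:kg}.

Because $W(\omega_*)=0$, the solution $\psi$ is a multiple of $\chi$. Hence $u_\ell=e^{i\lambda_\ell F_t}\psi S=\mathcal O(r^{-3/2-\nu})$ as $r\to\infty$. The density of $dS_t$ is $g^{-1}(dt^\star,dt^\star)^{1/2}|\det g|^{1/2}$, and this is $\mathcal O(r)$ since $g^{-1}(dt^\star,dt^\star)\leq g^{-1}(dt,dt)=\mathcal O(r^{-2})$. This proves \eqref{it:dir}.
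\end{proof}

\section{Bounds on the regular solutions} \label{sect:bounds}

\subsection{A Gronwall estimate}

A solution can grow exponentially only where the coefficient $V$ in \eqref{eq:model} is far from the positive real axis. The next lemma makes this quantitative, starting from the singular point itself.

\begin{lem} \label{lem:gronwall}
Let $K,s\geq1$, and let $y$ be the regular solution of \eqref{eq:model} on an interval $[0,X]$ with $X\leq K$. Suppose that on this interval
\[
P\geq\xi/K,\qquad P'-2\Re\beta\leq KP,\qquad \operatorname{dist}(V,[0,\infty))\leq s^2,\qquad |V|+|V'|\leq s^3 .
\]
Then $|y|+\xi^{1/2}|y'|\leq e^{C_Ks}$, where $C_K$ depends only on $K$.
\end{lem}

\begin{proof}
Let $A=\Re V+2s^2$, so that $A\geq s^2$, $|A-V|\leq3s^2$ and $|A'|\leq sA$. The energy $E=P|y'|^2+A|y|^2$ satisfies $E(0)\leq3s^3$ and $2|yy'|\leq s^{-1}P^{-1/2}E$. By \eqref{eq:model},
\[
E'=(P'-2\Re\beta)|y'|^2+A'|y|^2+2\Re\big((A-V)y\bar y'\big)\leq\big(K+s+3s(K/\xi)^{1/2}\big)E .
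\]
Since $\xi^{-1/2}$ is integrable, $E\leq e^{C_Ks}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bounds}]
Apply the lemma to $S$ on $0\leq x\leq1$, to $w$ on $r_+\leq r\leq r_1$, and to $f$ on $0\leq z\leq1/r_0$. In each case $P'-2\Re\beta$ is nonpositive at $\xi=0$ and has a uniformly bounded derivative. For $w$ this function is $-\Delta_r'-4b\Im\omega$, and its sign at $r_+$ follows from the choice of $\varepsilon$. The first two hypotheses therefore hold with a fixed $K$. In each case one also has $|V|+|V'|\leq C\ell^2$, so $s=C\ell$ is admissible. This gives the bound on $f$.

On $\Omega_\ell$ one has $\omega^2=(\Re\omega)^2+\mathcal O(\ell)$. For $S$ and $w$, respectively,
\[
V=(\Re\omega)^2q+\mathcal O(\ell^{5/4}),\qquad V=\frac{(\Re\omega)^2b}{r^2+a^2}+\mathcal O(\ell^{5/4}).
\]
Now $q>0$, and $b\geq-C\ell^{-2/3}$ on $[r_+,r_1]$. In both cases $V$ is thus within $C\ell^{4/3}$ of $[0,\infty)$, and $s=C\ell^{2/3}$ is admissible. The bound on $w$ implies the bound on $\psi$, since $|e^{-i\omega h(r_1)}|\leq C$ and $|\omega h'(r_1)|\leq C\ell$.
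\end{proof}

\subsection{The angular eigenvalue}

\begin{proof}[Proof of Proposition \ref{prop:angular}]
Let $G(\omega,\sigma)=S(0)S'(0)$. Equation \eqref{eq:angular} is invariant under $x\mapsto-x$. So $G$ vanishes exactly when $S$ is even or odd, and in that case $S$ is analytic on $[-1,1]$. For real $\omega$, an eigenfunction for $-\sigma_\ell(\omega)$ is bounded at both poles, so it is a multiple of both $S(x)$ and $S(-x)$. Hence $G(\omega,\sigma_\ell(\omega))=0$.

Write $\sigma^0=\sigma_\ell(\omega_0)$. At $(\omega_0,\sigma^0)$ the function $S$ is real, and integrating \eqref{eq:lagrange} over $[0,1]$ gives $(S'\partial_\sigma S-S\partial_\sigma S')(0)=\int_0^1S^2\,dx$. One of $S(0)$, $S'(0)$ vanishes, and therefore
\[
|\partial_\sigma G(\omega_0,\sigma^0)|=\int_0^1S^2\,dx .
\]
Proposition \ref{prop:bounds} and $S(1)=1$ show that $S\geq1/2$ for $1-x\leq e^{-C\ell^{2/3}}$. Consequently there is an $N=e^{C\ell^{2/3}}$ such that $|\partial_\sigma G(\omega_0,\sigma^0)|\geq1/N$ and $|G|\leq N$ on $\Omega_\ell$.

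The bidisk of radius $\varepsilon$ about $(\omega_0,\sigma^0)$ lies in $\Omega_\ell$. For $|\omega-\omega_0|<N^{-6}$ and $|\sigma-\sigma^0|=N^{-3}$, Cauchy's estimates give
\[
\big|G(\omega,\sigma)-\partial_\sigma G(\omega_0,\sigma^0)(\sigma-\sigma^0)\big|\leq CN\big(|\omega-\omega_0|+|\sigma-\sigma^0|^2\big)<N^{-4}.
\]
By Rouch\'e's theorem, $G(\omega,\cdot)$ has exactly one zero in $|\sigma-\sigma^0|<N^{-3}$. This zero is simple, so it is holomorphic in $|\omega-\omega_0|<N^{-6}$. By continuity of $\sigma_\ell$, it equals $\sigma_\ell(\omega)$ for real $\omega$ near $\omega_0$.
\end{proof}

\section{A trapped frequency on the real axis} \label{sect:trapped}

\begin{proof}[Proof of Proposition \ref{prop:trapped}]
For $\omega\in J_\ell$ and $\sigma=\sigma_\ell(\omega)$, let $m(\omega)$ be the minimum of the real function $f$ over $[0,1/r_1]$. It is continuous in $\omega$.

At $\omega_-$ one has $\sigma=-\ell^{5/4}$. Since $B<0$ for $r\geq r_1$, it follows that $\widetilde Q<0$ on $[0,1/r_1]$. By \eqref{eq:infinity}, the quantity $z^{1+2\nu}\widetilde\Delta f'$ increases from $0$ for as long as $f>0$. Hence $f$ is increasing and $m(\omega_-)=1$.

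At $\omega_+$ one has $\sigma=\ell^{5/4}$. On the interval $\ell^{1/2}\leq r\leq2\ell^{1/2}$,
\[
Q=\ell^{5/4}+\mathcal O(\ell),\qquad \Delta_r\leq C\ell^2 .
\]
The solutions of $C\ell^2y''+\frac12\ell^{5/4}y=0$ have zeros at distance $\mathcal O(\ell^{3/8})$ from one another. By Sturm's comparison theorem $\chi$ vanishes somewhere in this interval, so $m(\omega_+)\leq0$.

Choose $\omega_0\in J_\ell$ with $m(\omega_0)=0$. Then $f$ cannot vanish at an interior point of $[0,1/r_1]$, for $f'$ would vanish there too. As $f(0)=1$, it follows that $\chi(r_1)=0$, that $\chi>0$ on $(r_1,\infty)$, and that $\gamma>0$. Proposition \ref{prop:bounds} shows that $f\geq1/2$ for $z\leq e^{-C\ell}$, and so
\[
I=\int_0^{1/r_1}z^{1+2\nu}f^2\,dz\geq e^{-C\ell}.
\]

It remains to show that $\chi$ grows through the barrier. Put $r_2=r_0+1$ and $r_3=r_0+2$. The root $r_0$ of $B$ is simple, and $\ell^2(r_1-r_0)=\ell^{4/3}$ dominates $\ell^{5/4}$. Therefore
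\[
Q\leq-c\ell^2(r-r_0)\quad\text{on }[r_1,r_3+1].
\]
On this interval $\Delta_r\chi'$ is increasing, so $\Delta_r\chi'\geq\gamma$ and $\chi(r_2)\geq c\gamma$. The function $Y=\Delta_r\chi\chi'$ thus satisfies $Y(r_2)\geq c\gamma^2$ and
\[
Y'=\Delta_r(\chi')^2+|Q|\chi^2\geq2\big(|Q|/\Delta_r\big)^{1/2}\,Y .
\]
Since $(\chi^2)'=2Y/\Delta_r\geq cY(r_3)$ on $[r_3,r_3+1]$, it follows that
\begin{equation} \label{eq:tunnel}
I\geq cY(r_3)\geq c\gamma^2\exp\Big(2\int_{r_2}^{r_3}\big(|Q|/\Delta_r\big)^{1/2}\,dr\Big)\geq e^{c_0\ell}\gamma^2. \qedhere
\end{equation}
\end{proof}

\begin{rem}
The argument also gives an explicit rate. Let $T=\int_{r_0}^\infty|B|^{1/2}\Delta_r^{-1}\,dr$ and $0<\eta<T$. Any fixed $r_3>r_2>r_0$ may be used above, and $|Q|=(1+o(1))\,\omega_0^2|B|/\Delta_r$ on $[r_2,r_3]$. For $r_2$ close to $r_0$ and $r_3$ large, \eqref{eq:tunnel} gives $I\geq e^{(2T-\eta)\omega_0}\gamma^2$. Lemma \ref{lem:landau} can then be applied with $\rho=e^{-2(T-\eta)\omega_0}$. It yields a zero with $0<-\Im\omega_*<e^{-2(T-\eta)\omega_0}$, once $\ell$ is large in terms of $\eta$.
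\end{rem}

\end{document}
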